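\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\nor}{\mathrm{n}}
\newcommand{\sbs}{\mathbf{B}}
\newcommand{\dbs}{\mathbf{B}_{-}}
\newcommand{\abs}{\mathbf{B}_{+}}
\DeclareMathOperator{\mult}{mult}
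\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Classification of the Components of Stable Base Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to birational equivalence, all varieties that occur as irreducible components of the stable base locus of an NQC klt generalized pair with effective canonical class. They are the uniruled varieties and the varieties fibered by Calabi--Yau varieties of positive augmented irregularity. For a non-uniruled component, the dimension of these fibers is the dimension of the pair minus its numerical dimension. As applications, we obtain a basepoint-free theorem with no bigness assumption, and we describe the base loci of all effective divisors on varieties with nef anti-canonical class.
\end{abstract}

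\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\CC$. Generalized pairs (g-pairs) are projective, and their underlying varieties are normal.

\medskip

Let $D$ be an $\R$-Cartier $\R$-divisor on a normal projective variety $X$. Its \emph{stable base locus} $\sbs(D)$ is the intersection of the supports of the effective divisors $\R$-linearly equivalent to $D$. It lies between the diminished and the augmented base locus,
\[ \dbs(D)\subseteq\sbs(D)\subseteq\abs(D), \]
and it is the only one of the three that is not a numerical invariant.

Takayama \cite{Tak08} showed that base loci of canonical divisors tend to be covered by rational curves. His results were extended to klt pairs by Boucksom, Broustet and Pacienza \cite{BBP13}, and to NQC klt g-pairs $(X,B+M)$ by Tsakanikas and Xie \cite{TX23}. Put $L=K_X+B+M$ and assume that it is pseudo-effective. By \cite[Theorem A and Corollary C]{TX23}, the components of $\dbs(L)$ are uniruled, those of $\abs(L)$ are uniruled if $L$ is big, and $\sbs(L)=\dbs(L)$ if $L$ is abundant.

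What remains is the stable base locus of a non-abundant $L$. For usual pairs with rational coefficients, the recent preprints \cite{OAI26a,OAI26b} show that this case does not arise, and \cite{OAI26c} proves a numerical form of abundance when $M$ is nef and $K_X+B$ is pseudo-effective. For g-pairs in general, abundance is false even numerically. The anti-canonical divisors of the blow-up of $\PP^2$ at nine very general points and of the blow-up of $\PP^3$ at eight very general points \cite{LO16} are examples. In both cases the stable base locus is an elliptic curve; see \cite[Section 4]{TX23} for further examples. Nef anti-canonical divisors on threefolds were analyzed in \cite{BP04}.

\medskip

We classify the components of $\sbs(L)$ in every dimension. A \emph{Calabi--Yau variety} is a normal projective variety $G$ with canonical singularities and $K_G\sim_\Q0$. Its \emph{augmented irregularity} $\tilde q(G)$ is the supremum of $h^1(\OO_{\tilde G})$ over the quasi-\'etale covers $\tilde G\to G$. It is positive exactly when some such cover has an abelian factor of positive dimension. We call a variety \emph{irregularly fibered} if it is birational to the total space of a fibration, possibly over a point, whose general fiber is a Calabi--Yau variety with $\tilde q>0$.

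\begin{thmA}\label{thm:A}
The following statements hold:
\begin{enumerate}[\normalfont(i)]
\item Let $(X,B+M)$ be an NQC klt g-pair with $|K_X+B+M|_\R\neq\emptyset$, and let $V$ be an irreducible component of $\sbs(K_X+B+M)$. If $V$ is not uniruled, then it is birational to the total space of a fibration whose general fiber $G$ is a Calabi--Yau variety with
\[ \tilde q(G)>0\quad\text{and}\quad\dim G=\dim X-\kappa_\sigma(K_X+B+M). \]
\item Conversely, every projective variety which is uniruled or irregularly fibered is birational to a component of the stable base locus of such a g-pair.
\end{enumerate}
\end{thmA}

Thus a non-uniruled component is swept out by Calabi--Yau varieties whose dimension is the one that the fibers of the Iitaka fibration would have if abundance held. The next theorem shows that only an abelian factor can prevent them from moving. It applies to any linear system, including one that consists of a single divisor.

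\begin{thmA}\label{thm:B}
Let $(X,B+M)$ be a klt $\Q$-g-pair such that $L=K_X+B+M$ is nef. Let $\fd\subseteq|mL|$ be a non-empty linear system, where $m>0$ and $mL$ is Cartier. Let $V$ be a non-uniruled irreducible component of $\Bs\fd$, and let $G$ be a general fiber of the nef reduction of $L$ on the normalization of $V$. Then:
\begin{enumerate}[\normalfont(i)]
\item $G$ is a Calabi--Yau variety of dimension $\dim X-\nu(L)$;
\item if $\tilde q(G)=0$, then $L$ is semi-ample.
\end{enumerate}
\end{thmA}

The first application concerns usual pairs. Part (i) describes the stable base locus in the setting of \cite[Corollary B]{TX23} with no bigness assumption. Part (ii) is a basepoint-free theorem in which bigness is replaced by a condition on a single component.

\begin{corA}\label{cor:C}
Let $(X,B)$ be a klt $\Q$-pair and let $D$ be an effective $\R$-Cartier $\R$-divisor on $X$.
\begin{enumerate}[\normalfont(i)]
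\item If $-(K_X+B)$ is nef, then every component of $\sbs(D)$ is uniruled or irregularly fibered.
\item Assume that $D$ is a $\Q$-divisor and that $D$ and $D-(K_X+B)$ are nef. If some component of $D$ is neither uniruled nor irregularly fibered, then $D$ is semi-ample.
\end{enumerate}
\end{corA}

\begin{corA}\label{cor:D}
Let $V$ be a non-uniruled component as in Theorem \ref{thm:A}(i). Then:
\begin{enumerate}[\normalfont(i)]
\item $\dim V-\kappa(V)\geq\dim X-\kappa_\sigma(K_X+B+M)\geq1$;
\item if $\dim V\leq2$, then $V$ is birational to an elliptic curve, an elliptic surface, or a quasi-\'etale quotient of an abelian surface;
\item $V$ is not birational to a smooth simply connected Calabi--Yau variety of Picard number one.
\end{enumerate}
\end{corA}

The proof of Theorem \ref{thm:B} starts, as in \cite{Tak08,BBP13}, by making $V$ a log canonical center and using subadjunction \cite{Kaw98}. This produces $G$. It ends by deforming a Calabi--Yau variety out of a divisor, an idea that goes back to Miyaoka \cite{Miy88} and Kawamata \cite{Kaw92}. The main work lies in between, since $V$ has arbitrary codimension and $X$ may be singular along it. We use the absence of rational curves through a very general point of $V$ to show that the conormal directions along $G$ are nef (Lemma \ref{lem:nef}), and then that they have degree zero (Lemma \ref{lem:degree}). A comparison of multiplicities in the spirit of Rees \cite{Ree61} transfers this to the base ideal (Proposition \ref{prop:equi}). This yields a divisor on the blow-up of the base ideal which is fibered by quasi-\'etale covers of $G$ (Proposition \ref{prop:T}).

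We rely on the main results of the preprints \cite{OAI26b,OAI26c}, which are stated in Theorem \ref{thm:input}. We do not treat strictly log canonical g-pairs, for which Theorem \ref{thm:A}(i) fails as stated; see Remark \ref{rem:lc}.

\section{Preliminaries}

We follow \cite{KM98} for pairs and \cite{BZ16,TX23} for g-pairs. The boundary of a g-pair is always effective, but no condition is imposed on the singularities unless we say so. A \emph{fibration} is a projective surjective morphism of normal varieties with connected fibers. The normalization of $V$ is denoted by $V^\nor$. For a divisor $\Delta$, we write $\Delta^{\geq1}$ for the reduced sum of its components with coefficient at least $1$.

\subsection{Nef divisors}

Let $D$ be a nef $\Q$-divisor on a normal projective variety $X$, and let $\nu(D)=\kappa_\sigma(D)$ be its numerical dimension. By \cite{BCE02} there is an almost holomorphic map with connected fibers, the \emph{nef reduction}, such that $D$ is numerically trivial on the general fiber and every $D$-trivial curve through a very general point is contracted. The dimension $n(D)$ of its base satisfies $\nu(D)\leq n(D)$. In particular, if $X$ is covered by subvarieties of dimension $g$ on which $D\equiv0$, then $\nu(D)\leq n(D)\leq\dim X-g$.

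\begin{lem}\label{lem:abundant}
If $D$ is nef and effective and $n(D)=\nu(D)$, then $D$ is abundant.
\end{lem}

\begin{proof}
The support of $D$ misses the general fiber of the nef reduction. Take an equidimensional birational model $f\colon X_1\to Z$ of this map with $Z$ smooth. The pullback of $D$ is vertical and nef, so by Zariski's lemma it is $f^*D_Z$ for a $\Q$-divisor $D_Z$. The latter is nef with $\nu(D_Z)=\dim Z$, hence big.
\end{proof}

\subsection{Generalized pairs and minimal models}

\begin{thm}\label{thm:input}
The following statements hold:
\begin{enumerate}[\normalfont(i)]
\item A klt $\Q$-g-pair with pseudo-effective canonical class admits an MMP which terminates with a minimal model.
\item Let $(X,B)$ be a klt $\Q$-pair with $K_X+B$ pseudo-effective, and let $M$ be a nef $\Q$-divisor on $X$. If $K_X+B+M$ is nef, then it is numerically equivalent to a semi-ample $\Q$-divisor.
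\end{enumerate}
\end{thm}

In (i), a minimal model exists by \cite{OAI26b}, and an MMP with scaling then terminates by \cite[Theorems A and 4.2]{TX24}. Statement (ii) is the Generalised Abundance Conjecture of Lazi\'c and Peternell, proved in \cite{OAI26c}.

We also need the canonical bundle formula in the form of \cite[Theorem 1.4]{Fil20}.

\begin{thm}\label{thm:cbf}
Let $(X,\Delta+N)$ be a $\Q$-g-pair and let $f\colon X\to Z$ be a fibration with $K_X+\Delta+N\sim_\Q f^*D$. Assume that the g-pair is lc over the generic point of $Z$. Then $D\sim_\Q K_Z+B_Z+M_Z$ for a $\Q$-g-pair $(Z,B_Z+M_Z)$. The coefficient of a prime divisor $\Gamma$ in $B_Z$ is one minus the lc threshold of $f^*\Gamma$ over the generic point of $\Gamma$.
\end{thm}

\begin{rem}\label{rem:tools}
Let $\mu\colon W\to Y$ be a projective birational morphism, with $W$ smooth and $Y$ normal. Let $\Delta$ be a $\Q$-divisor with simple normal crossing support and let $N$ be a nef $\Q$-divisor such that $K_W+\Delta+N\sim_{\Q,Y}0$.
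\begin{enumerate}[(1)]
\item If $\mu_*\Delta\geq0$, then $\Delta^{\geq1}\to Y$ has connected fibers. If moreover $\Delta^{\geq1}$ is a prime divisor $S_W$ with coefficient $1$ in $\Delta$, then $\OO_Y\to\mu_*\OO_{S_W}$ is surjective. See \cite[Theorem 5.48]{KM98} and its proof.
\item Let $S_W$ have coefficient $1$ in $\Delta$, and assume that $S=\mu(S_W)$ is a divisor. Let $\Delta_S$ be the pushforward of $(\Delta-S_W)|_{S_W}$ to $S^\nor$. Consider a codimension one point of $S^\nor$ such that $\mu_*\Delta$ is effective at its image $y\in Y$. Then the coefficient of $\Delta_S$ at this point is non-negative. If it is zero, then $Y$ and $S$ are regular at $y$ and $\mu_*\Delta=S$ near $y$. For $N=0$ this is a statement about surfaces \cite[Theorem 3.36]{Kol13}, and $N$ contributes non-negatively by the negativity lemma; cf.\ \cite[Remark 4.8]{BZ16}.
\end{enumerate}
\end{rem}

We use three further standard facts. On a $\Q$-factorial variety, discrepancies do not decrease if one lowers the boundary or removes a nef summand from the nef part. The canonical class of a klt g-pair plus an ample divisor is equivalent to the canonical class of a klt pair. Finally, a g-pair restricts to a g-pair on a general fiber of a morphism or a general member of a free linear system, and the discrepancies of the restriction are read off from a log resolution.

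\subsection{Non-uniruled varieties}

The next two lemmata require no assumption on the singularities.

\begin{lem}\label{lem:CY}
Let $(G,\Delta+N)$ be a $\Q$-g-pair with $K_G+\Delta+N\equiv0$. If $G$ is not uniruled, then $\Delta=0$, all discrepancies of the g-pair are non-negative, and $G$ is a Calabi--Yau variety.
\end{lem}

\begin{proof}
On a high log resolution $G_1\to G$, write the crepant boundary as $\Delta_1-E$, where $\Delta_1,E\geq0$ have no common components. Then $E$ is exceptional and $K_{G_1}+\Delta_1+N_1\equiv E$ with $N_1$ nef. By \cite{BDPP13}, $K_{G_1}$ is pseudo-effective. As $\kappa_\sigma(E)=0$, we get $N_1\equiv0$ and $\kappa_\sigma(K_{G_1})=0$. Hence $K_{G_1}\sim_\Q D\geq0$ by \cite[Corollary V.4.9]{Nak04}. The numerically trivial divisor $D+\Delta_1-E$ is effective by the negativity lemma, so it is zero. Thus $\Delta_1=0$ and $K_{G_1}\sim_\Q E$, and the assertions follow.
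\end{proof}

\begin{lem}\label{lem:nefdim}
Let $(V,\Delta+N)$ be a $\Q$-g-pair such that $D=K_V+\Delta+N$ is nef. If $V$ is not uniruled, then $n(D)=\nu(D)$.
\end{lem}

\begin{proof}
Take a high log resolution $\rho\colon V_1\to V$. Then $K_{V_1}$ is pseudo-effective, and so is $\rho^*D+E-K_{V_1}$ for some exceptional $E\geq0$. Let $kD$ be Cartier, and let $a>2k\dim V$ be an integer. By Theorem \ref{thm:input}(i), some $(K_{V_1}+a\rho^*D)$-MMP ends with a minimal model $V_2$. By the bound on the length of extremal rays, each step is $D$-trivial. So $V_2$ is klt and $D$ descends to a nef divisor $D_2$ on it.

By Theorem \ref{thm:input}(ii), $K_{V_2}+(a+1)D_2$ is numerically semi-ample. It is the sum of the nef divisors $K_{V_2}+aD_2$ and $D_2$, so $D_2\equiv0$ on the fibers of the associated fibration. Therefore
\[ n(D)\leq\kappa_\sigma\big(K_{V_1}+(a+1)\rho^*D\big)\leq\kappa_\sigma\big((a+2)\rho^*D+E\big)=\nu(D).\qedhere \]
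\end{proof}

\section{The base ideal along a non-uniruled component}\label{sec:ideal}

In this section and the next one we keep the notation and the assumptions of Theorem \ref{thm:B}. Let $\fb$ be the base ideal of $\fd$, let $\eta$ be the generic point of $V$, and let $c$ be the codimension of $V$ in $X$.

Take a log resolution $\mu\colon W\to X$ of the g-pair and of $\fb$, and write
\[ K_W+B_W+M_W=\mu^*L,\qquad\mu^*(mL)\sim P+F, \]
where $\fb\OO_W=\OO_W(-F)$ and $P$ is free. For rational $t\geq0$ put $\Delta_t=B_W+tF$, so that
\begin{equation}\label{eq:crepant}
K_W+\Delta_t+(M_W+tP)\sim_\Q(1+tm)\mu^*L.
\end{equation}
We may choose $W$ so that it carries an effective $\Q$-divisor $E$ such that $-E$ is $\mu$-ample, and $\Supp E$ has simple normal crossings and contains $B_W$, $F$ and all exceptional divisors.

Let $\lambda>0$ be the largest $t$ such that every component of $\Delta_t$ whose image contains $\eta$ has coefficient at most $1$. Take a rational number $\tau<\lambda$ close to $\lambda$, and let $\delta>0$ be maximal such that
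\[ \Theta=\Delta_\tau+\delta E \]
has the same property. After perturbing $E$, there is exactly one component $S_W$ of $\Theta^{\geq1}$ whose image contains $\eta$.

We have $\Theta\to\Delta_\lambda$ as $\tau\to\lambda$. So we may assume that each component of $\Theta^{\geq1}$ has positive coefficient in $\Delta_\tau$ and coefficient at least $1$ in $\Delta_\lambda$. Since $(X,B+M)$ is klt, each of them is a component of $F$. In particular, $\mu(S_W)=V$, and $S_W$ has coefficient $1$ in $\Delta_\lambda$.

Choose an ample $\Q$-divisor $A$ on $X$ such that $\mu^*A-\delta E$ is ample, and put
\[ N_W=M_W+\tau P+(\mu^*A-\delta E),\qquad X^\circ=X\setminus\mu(\Theta^{\geq1}-S_W). \]
Then $K_W+\Theta+N_W\sim_{\Q,X}0$ and $\eta\in X^\circ$. By Remark \ref{rem:tools}(1), the variety $V\cap X^\circ$ is normal and $S_W\to V^\nor$ is a fibration.

\begin{lem}\label{lem:model}
There is a birational contraction $W\dashrightarrow Y$ over $X$, with $\pi\colon Y\to X$ projective and $Y$ $\Q$-factorial, such that the following statements hold. The subscript $Y$ denotes pushforward.
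\begin{enumerate}[\normalfont(i)]
\item $S_W$ maps to a divisor $S$ on $Y$, and $-S$ is semi-ample over $X^\circ$.
\item $\Delta_{t,Y}\geq0$ for $t\geq\tau$.
\item Put $a=\delta\mult_{S_W}E$. The g-pair $\big(Y,(\Delta_{\tau,Y}+aS)+(M_Y+\tau P_Y)\big)$ is plt over $X^\circ$, and $S$ is its only lc place there.
\item Let $\Xi$ be the part of $\Delta_{\tau,Y}$ supported on the pushforward of $\Theta^{\geq1}$. Then the g-pair $\big(Y,(\Delta_{\tau,Y}-\Xi)+(M_Y+\tau P_Y)\big)$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be obtained from $\Theta$ by giving the coefficient $1-\varepsilon$, with $0<\varepsilon\ll1$, to all exceptional divisors and all components of $\Theta^{\geq1}$. Then $\Gamma-\Theta=E^+-E^-$, where $E^-\geq0$ has support $\Theta^{\geq1}$ and the components of $E^+\geq0$ are the remaining exceptional divisors. By \cite{BCHM10}, an MMP over $X$ for the klt g-pair $(W,\Gamma+N_W)$ ends with a model $Y$ on which $E_Y^+-E_Y^-$ is nef over $X$. The negativity lemma gives $E^+_Y=0$, whence (ii).

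On a common resolution, the pullback of $E_Y^-$ is at least the pullback of $E^--E^+$, so it contains the strict transform of $S_W$. Thus $E_Y^-\neq0$ over $X^\circ$, where its only possible component is the image of $S_W$. Hence $S$ is a divisor and $-S$ is nef over $X^\circ$. The relative basepoint-free theorem gives (i).

Over $X^\circ$, the g-pair $(Y,\Theta_Y+N_Y)$ is plt with unique lc place $S$. The g-pair $(Y,\Gamma_Y+N_Y)$ is klt. The g-pairs in (iii) and (iv) arise from these two by lowering the boundary and removing the summand $\mu^*A-\delta E$ from the nef part.
\end{proof}

Let $V^\nor\dashrightarrow U$ be the nef reduction of $L|_{V^\nor}$, with general fiber $G$. Put
\[ u=\dim U,\qquad g=\dim G,\qquad d=u+c=\dim X-g. \]

\begin{prop}\label{prop:G}
We have $\nu(L|_V)=u$, and $G$ is a Calabi--Yau variety.
\end{prop}

\begin{proof}
Restrict \eqref{eq:crepant} with $t=\lambda$ to $S_W$. By Lemma \ref{lem:model}(ii) and Remark \ref{rem:tools}(2), this defines a g-pair on $S^\nor$. It is lc over the generic point of $V^\nor$ by the choice of $\lambda$. Theorem \ref{thm:cbf} gives a g-pair on $V^\nor$ with
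\begin{equation}\label{eq:subadj}
K_{V^\nor}+B_V+M_V\sim_\Q(1+\lambda m)L|_{V^\nor}.
\end{equation}
Apply Lemma \ref{lem:nefdim} to it, and Lemma \ref{lem:CY} to its restriction to $G$.
\end{proof}

\emph{In the rest of this section we assume that $g>0$.} Fix a very ample divisor $H$ on $X$. Let $C$ be the intersection of a very general fiber $G$ with the pullbacks of $g-1$ very general members of $|H|$. It is a smooth irreducible curve that avoids any given closed subset of codimension two in $V^\nor$ and meets every divisor in $G$. Moreover,
\[ L\cdot C=K_{V^\nor}\cdot C=0. \]
The models and ideals below do not depend on $C$, so we may assume that $C$ is general with respect to them.

\begin{lem}\label{lem:C}
The image of $C$ in $X$ is contained in $X^\circ$.
\end{lem}

\begin{proof}
Put $Z=\Theta^{\geq1}-S_W$. The image of $S_W\cap Z$ in $V^\nor$ is a proper closed subset. Its divisorial components have coefficient at least $1$ in the boundary $B_V$ of \eqref{eq:subadj}. By Lemma \ref{lem:CY}, $B_V$ is disjoint from $G$. Hence this image misses $C$.

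Let $y\in C$ have image $x\in X$. The fiber of $S_W\to V^\nor$ over $y$ is disjoint from $Z$, so it is a non-empty open and closed subset of $\Theta^{\geq1}\cap\mu^{-1}(x)$. The latter set is connected by Remark \ref{rem:tools}(1). Therefore $x\notin\mu(Z)$.
\end{proof}

We remove the singular locus of $V$ from $X^\circ$, and regard $C$ as a curve in the smooth variety $V^\circ=V\cap X^\circ$.

\begin{lem}\label{lem:nef}
The divisor $-S$ is nef on $\pi^{-1}(C)$.
\end{lem}

\begin{proof}
For $k\gg0$ put $D=k\pi^*L-\Xi$. Since $L$ is nef, \eqref{eq:crepant} and Lemma \ref{lem:model}(iv) show that $D$ is $\Q$-linearly equivalent to the canonical class of a klt g-pair on $Y$. The components of $\Xi$ lie over $\Bs\fd$, so $\sbs(D)\subseteq\pi^{-1}(\Bs\fd)$. Over $X^\circ$, the divisor $\Xi$ is a positive multiple of $S$. In particular, $D$ is nef over $X^\circ$.

Let $A_Y$ be an ample $\Q$-divisor on $Y$. By \cite{BCHM10}, some $(D+A_Y)$-MMP ends with a good minimal model. We claim that it is an isomorphism on $\pi^{-1}(\Omega)$ for some open neighborhood $\Omega$ of $\eta$.

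Assume this for the first $i$ steps $Y\dashrightarrow Y_i$. We may suppose that $\Omega\subseteq X^\circ$ and $\Omega\cap\Bs\fd=\Omega\cap V$. Suppose that a component $Z$ of the exceptional locus of the next contraction meets $\pi^{-1}(\eta)$. It lies in the stable base locus of the transform of $D+A_Y$. Hence $Z\cap\pi^{-1}(\Omega)$ maps into $V$, and it does so dominantly. By \cite[Theorem 1]{Kaw91}, $Z$ is covered by rational curves on which the transform of $D+A_Y$ is negative. As $V$ is not uniruled, such a curve through a very general point of $Z$ is mapped to a point of $V\cap\Omega$. It is therefore contained in a fiber of $\pi$ over $\Omega$, where $D+A_Y$ is ample. This is a contradiction. Since $\pi$ is proper, we can now shrink $\Omega$ so that $\pi^{-1}(\Omega)$ avoids the exceptional locus. This proves the claim.

It follows that $\sbs(D+A_Y)$ misses $\pi^{-1}(\eta)$. Applying this to $A_Y/j$ for all $j\geq1$, we see that $\dbs(D)$ misses the fiber of $\pi$ over a very general point of $V$. Thus no curve that dominates $C$ is contained in $\dbs(D)$. So $D$ is non-negative on all curves in $\pi^{-1}(C)$. We conclude because $L\cdot C=0$.
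\end{proof}

Let $\Sigma$ be the preimage of $C$ in $S^\nor$. It is a normal variety of dimension $c$, and $h\colon\Sigma\to C$ is a fibration.

\begin{lem}\label{lem:degree}
We have $(-S)^c\cdot\Sigma=0$.
\end{lem}

\begin{proof}
Put $D=-S|_\Sigma$. By Lemma \ref{lem:model}(iii) and adjunction, there is a klt g-pair $(\Sigma,\Lambda+N)$ with
\[ K_\Sigma+\Lambda+N+aD\sim_\Q h^*J,\qquad J=\big((1+\tau m)L+(g-1)H\big)|_C. \]
Note that $\deg J=\deg K_C$. By Lemma \ref{lem:nef}, $D$ is nef. Suppose that it is big, and write $D\sim_\Q A'+E'$ with $A'$ ample and $E'\geq0$. Pick $y\in C$ and rational numbers $0<\varepsilon'\ll\varepsilon\ll1$. The boundary $\Lambda+\varepsilon E'$ and the nef part
\[ N+(a-\varepsilon)D+(\varepsilon A'-\varepsilon'h^*y) \]
define a klt g-pair with canonical class $h^*(J-\varepsilon'y)$. Theorem \ref{thm:cbf} gives $\deg J-\varepsilon'\geq\deg K_C$, a contradiction.
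\end{proof}

Let $\beta\colon X'\to X$ be the normalized blow-up of $\fb$. The morphism $\mu$ factors through $X'$. The divisors $P$ and $F$ descend to Cartier divisors on $X'$, which we denote by the same letters, and $P$ is $\beta$-ample. If $T$ is a prime divisor on a model of $X$ or $X^\circ$ and $T$ maps into $V$, we write $T_C$ for the preimage of $C$ in $T$. By the generality of $C$, it is empty or of pure dimension $c$.

\begin{prop}\label{prop:equi}
Let $T\subseteq X'$ be a component of $F$ whose image meets $C$. Then $\beta(T)=V$ and $P^c\cdot T_C=0$.
\end{prop}

\begin{proof}
We work over $X^\circ$. For $l$ sufficiently divisible, the ideal $\fa=\pi_*\OO_Y(-lS)$ has cosupport $V^\circ$ and satisfies $\fa\OO_Y=\OO_Y(-lS)$. Choose $k$ with $\fa^k\subseteq\fb$ at $\eta$, and put
\[ \fc=\fb+\fa^{k+1}. \]
Let $\varphi\colon X_1\to X^\circ$ be a resolution dominating $Y$ on which $\fb$ and $\fc$ become invertible. Let $I\leq J$ be the divisors defined by $\fc$ and $\fa^{k+1}$. Both are supported over $V^\circ$. On $\varphi^{-1}(C)$, the divisor $-J$ is nef by Lemma \ref{lem:nef}, and $-F\equiv P$ is nef. Since $\OO(-I)$ is a quotient of $\OO(-F)\oplus\OO(-J)$, the divisor $-I$ is nef there as well.

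Let $\iota^!$ be the refined Gysin map of the regular embedding $C\hookrightarrow V^\circ$. It commutes with proper pushforward and with intersection by divisors, and it sends $[T]$ to $[T_C]$; see \cite[Chapter 6]{Ful98}. We have $I\cdot[J]=J\cdot[I]$ in the Chow group of $\varphi^{-1}(V^\circ)$. Therefore
\[ (-J)^c\cdot\iota^![J]-(-I)^c\cdot\iota^![I]=\sum_{j=0}^c(-I)^j(-J)^{c-j}\cdot\iota^![J-I]\geq0. \]
The first term vanishes by Lemma \ref{lem:degree} and the projection formula. As $-I$ is nef on $\varphi^{-1}(C)$, we obtain $(-I)^c\cdot\iota^![I]=0$.

Push this forward to the normalized blow-up of $\fc$. There $-I$ is relatively ample, and every component $T$ of $I$ satisfies $(-I)^c\cdot T_C=0$. If $T$ does not dominate $V$, then $T_C$ lies in finitely many fibers, so it must be empty. This proves the proposition with $\fc$ in place of $\fb$.

It remains to compare the two ideals. Along each component of $I$ that dominates $V$, the order of $\fa^k$ is at least that of $\fc$. Hence $\fa^k$ is integral over $\fc$ near $C$. For a discrete valuation $w$ centered at a closed point of $C$ we therefore have
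\[ k\,w(\fa)\geq\min\{w(\fb),(k+1)w(\fa)\}. \]
Since $w(\fa)>0$, this forces $w(\fb)\leq k\,w(\fa)$, and so $w(\fb)=w(\fc)$. By the valuative criterion \cite[Theorem 6.8.3]{SH06}, $\fb$ and $\fc$ have the same integral closure near $C$. Thus their normalized blow-ups agree there, and $I=F$.
\end{proof}

\section{On the components of base loci: the nef case}

We now prove Theorem \ref{thm:B}. The first lemma holds also when $g=0$.

\begin{lem}\label{lem:lower}
The nef divisor $Q=\mu^*L+P$ on $W$ satisfies $\nu(Q)=\nu(L)\geq d$. If $T\subseteq X'$ is a component of $F$ with $\beta(T)=V$, then $Q^{d-1}\cdot(\mu^*H)^g\cdot T_W>0$ for its strict transform $T_W$.
\end{lem}

\begin{proof}
The divisors $Q-\mu^*L$ and $(m+1)\mu^*L-Q$ are pseudo-effective, so $\nu(Q)=\nu(L)$. Since $P$ is $\beta$-ample, $\beta_*(P^{c-1}\cdot T)$ is a positive multiple of $V$. Proposition \ref{prop:G} gives $L^u\cdot H^g\cdot V>0$, and the last assertion follows. As $mQ-T_W$ is pseudo-effective, we get $Q^d\cdot(\mu^*H)^g>0$.
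\end{proof}

\emph{Until the proof of Theorem \ref{thm:B} we assume that $g>0$.} Let $t$ be the smallest number such that all components of $F$ on $X'$ with image $V$ have coefficient at least $1$ in $\Delta_t$. It is positive and rational. Let $T$ be one of these components whose coefficient is exactly $1$, and let $\Delta'$ be the pushforward of $\Delta_t$ to $X'$. A divisor with negative coefficient in $\Delta'$ is a component of $F$ whose image is not $V$.

Over a dense open subset of $U$, the nef reduction and the free linear system induced by $\fd$ define a proper morphism from $T^\nor$ to $U\times\PP^{\dim\fd}$. Let
\[ \psi\colon T^\circ\to R \]
be the fibration in its Stein factorization, where $T^\circ\subseteq T^\nor$ is open, and let $G'$ be a general fiber. Both $L$ and $P$ are numerically trivial on $G'$. We will repeatedly shrink $R$ and replace $T^\circ$ by its preimage.

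\begin{prop}\label{prop:T}
The following statements hold:
\begin{enumerate}[\normalfont(i)]
\item $G'\to G$ is a quasi-\'etale cover, and $\dim R=d-1$.
\item After shrinking $R$, there is an open set $\Omega\subseteq X'$ such that $T^\circ$ maps isomorphically onto $\Omega\cap\Supp F$. The divisor $T$ is $\Q$-Cartier on $\Omega$ and Cartier at the codimension one points of $T^\circ$. The sheaves
\[ \mathcal Q_k=\OO_\Omega(-kT)/\OO_\Omega(-(k+1)T),\qquad k\geq0, \]
are reflexive of rank one on $T^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The morphism $X'\to X\times\PP^{\dim\fd}$ is finite, so $G'\to G$ is finite and $H$ is ample on $G'$. If $\dim G'<g$, then cutting by $g-1$ general members of $|H|$ shows that $T_C\to\PP^{\dim\fd}$ is generically finite onto its image. This contradicts $P^c\cdot T_C=0$. Hence $G'\to G$ is surjective, $G'$ is not uniruled, and $\dim R=d-1$.

Let $\Delta_T$ be the pushforward of $(\Delta_t-T_W)|_{T_W}$ to $T^\nor$. Let $D\subseteq T^\nor$ be a prime divisor that dominates $R$. Then $D\cap G'$ maps onto a divisor in $G$, which meets $C$. By Proposition \ref{prop:equi}, every component of $F$ that contains the image of $D$ has image $V$. So $\Delta'$ is effective at the image of the generic point of $D$. By Remark \ref{rem:tools}(2), the coefficient of $D$ in $\Delta_T$ is non-negative.

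Therefore \eqref{eq:crepant} restricts to a g-pair on $G'$ with numerically trivial canonical class. By Lemma \ref{lem:CY}, $G'$ is a Calabi--Yau variety. So is $G$. Hence the ramification divisor of $G'\to G$ is numerically trivial, and thus zero.

\medskip

\noindent(ii) Lemma \ref{lem:CY} also shows that no component of $(\Delta_t-T_W)|_{T_W}$ with positive coefficient dominates $R$. In particular, every $D$ as above has coefficient zero in $\Delta_T$. Using Remark \ref{rem:tools}(2) and shrinking $R$, we arrange that:
\begin{enumerate}[(a)]
\item $X'$ and $\Supp F$ are regular at the images of all codimension one points of $T^\circ$;
\item over $T^\circ$, the divisor $T_W$ meets no other component of $\Delta_t^{\geq1}$.
\end{enumerate}

Let $x\in X'$ be the image of a closed point $y\in T^\circ$. The completed local ring of $X'$ at $x$ is a domain and $F$ is Cartier. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, the formal germ of $\Supp F$ at $x$ is connected in codimension one. By (a), the branch given by $y$ meets no other branch in codimension one, so it is the only branch. Hence there is an open set $\Omega\subseteq X'$ such that $T^\circ\to\Omega\cap\Supp F$ is the normalization and is bijective. On $\Omega$, the Cartier divisor $F$ is a multiple of $T$, and $\Delta'\geq0$.

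By (b) and Remark \ref{rem:tools}(1), $T_W$ is the only component of $\Delta_t^{\geq1}$ over $\Omega$. Lowering $t$ slightly thus gives a klt g-pair on $\Omega$, so $\Omega$ locally underlies a klt pair. By \cite[Corollary 5.25]{KM98}, the sheaves $\OO_\Omega(-kT)$ are Cohen--Macaulay. Therefore each $\mathcal Q_k$ is a Cohen--Macaulay module of rank one on $T\cap\Omega$. For $k=0$, together with (a), this shows that $T\cap\Omega$ is normal. The remaining assertions follow.
\end{proof}

\begin{prop}\label{prop:nu}
We have $\nu(L)=d$.
\end{prop}

\begin{proof}
On $W$, let $F_1$ be the part of $F$ formed by the components whose image in $X'$ meets $T^\circ$ and dominates $R$. After shrinking $R$, the image of $F-F_1$ misses $T^\circ$. Fix an ample divisor $A_W$ on $W$ and consider the bilinear form
\[ \langle x,y\rangle=x\cdot y\cdot Q^{d-1}\cdot A_W^{g-1} \]
on $N^1(W)_\R$. By the Hodge index theorem it has at most one positive eigenvalue.

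Let $Z$ be a component of $F_1$. Resolve the rational map from $Z$ to a projective model of $R$, and let $A_R$ be the pullback of an ample divisor on that model. The nef divisor $Q+A_R$ is numerically trivial on the general fiber, and $\dim R=d-1$. Hence $(Q+A_R)^d\equiv0$, and so
\[ Q^d\equiv0\quad\text{and}\quad Q^{d-1}\cdot A_R\equiv0 \]
on this model of $Z$. The first relation gives $\langle Z,\mu^*L\rangle=\langle Z,P\rangle=0$. The effective divisor $(F-F_1)|_Z$ is vertical over $R$, so the second relation gives $\langle Z,F-F_1\rangle=0$. Summing over $Z$, we find
\[ \langle F_1,Q\rangle=0,\qquad\langle F_1,F_1\rangle=\langle F_1,F\rangle=\langle F_1,m\mu^*L-P\rangle=0. \]

Suppose that $\langle Q,Q\rangle>0$. Then the form is negative semi-definite on $Q^\perp$, so the isotropic vector $F_1$ lies in the kernel of the form. But $\langle F_1,A_W\rangle>0$ by Lemma \ref{lem:lower}. Hence $\langle Q,Q\rangle=0$, that is, $\nu(Q)\leq d$. We conclude by Lemma \ref{lem:lower}.
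\end{proof}

\begin{prop}\label{prop:move}
If $\tilde q(G)=0$, then $n(L)\leq d$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:T}(ii), we have $\mathcal Q_k\simeq\OO_{T^\circ}(kD)$, where $D=-T|_{T^\circ}$ is a $\Q$-Cartier Weil divisor. It is numerically trivial on $G'$, because $F\sim m\beta^*L-P$. By Proposition \ref{prop:T}(i) we have $\tilde q(G')=0$, so $D|_{G'}$ is torsion. After shrinking $R$, we may assume that $R$ is smooth and affine, and that there is $l>0$ such that $lT$ is Cartier on $\Omega$ and $lD\sim0$.

The cyclic cover $\Spec\bigoplus_{k=0}^{l-1}\mathcal Q_k\to T^\circ$ is normal and quasi-\'etale. Its general fiber over $R$ is a disjoint union of quasi-\'etale covers of $G'$, and hence has $h^1(\OO)=0$. Shrinking $R$ again and using $\mathcal Q_{k+l}\simeq\mathcal Q_k$, we get
\[ H^1(T^\circ,\mathcal Q_k)=0\quad\text{for all }k\geq0. \]
Consequently, every section of $\mathcal Q_k$ lifts to a section of $\OO(-kT)$ on the formal completion of $\Omega$ along $T^\circ$.

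Fix a fiber $G'=\psi^{-1}(r)$. Lift functions on $R$ that form a system of parameters at $r$ to formal functions $z_1,\dots,z_{d-1}$. Lift a generator of $\mathcal Q_l$ to a formal section $z_d$ of $\OO(-lT)\subseteq\OO$. Then $z_1,\dots,z_d$ generate an ideal of definition of the formal completion $\mathfrak X$ of $X'$ along $G'$. Their graph embeds $\mathfrak X$ as a closed formal subscheme of $X'\times\operatorname{Spf}\CC[[z_1,\dots,z_d]]$. By Grothendieck's existence theorem, it is the completion of a closed subscheme
\[ \mathcal Z\subseteq X'\times\Spec\CC[[z_1,\dots,z_d]]. \]

At a closed point $x\in G'$, the completed local rings of $\mathcal Z$ and $X'$ are isomorphic. So $\OO_{\mathcal Z,x}$ is a domain of dimension $\dim X$ containing $\OO_{X',x}$. The component of $\mathcal Z$ through $x$ therefore dominates $X'$. By the dimension formula, its generic fiber over its image in $\Spec\CC[[z_1,\dots,z_d]]$ has dimension at least $\dim X-d=g$. The divisor $L$ is numerically trivial on the closed fiber of $\mathcal Z$, hence on every fiber. Spreading out the generic fiber, we cover $X'$ by subvarieties of dimension at least $g$ on which $\beta^*L\equiv0$. Thus $n(L)\leq d$.
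\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:G}, $G$ is a Calabi--Yau variety. If $g=0$, then $L$ is big by Lemma \ref{lem:lower}. If $g>0$, then $\nu(L)=\dim X-g$ by Proposition \ref{prop:nu}. This proves (i).

Assume that $\tilde q(G)=0$. Then $L$ is abundant. This is clear if $g=0$, and it follows from Proposition \ref{prop:move} and Lemma \ref{lem:abundant} otherwise. By \cite[Corollary C(i)]{TX23} we get $\sbs(L)=\dbs(L)=\emptyset$, which proves (ii).
\end{proof}

\section{On the components of the stable base locus: the general case}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We first reduce to rational coefficients. Let $p$ be the vector formed by the positive coefficients of $B$ and of an NQC decomposition of the nef part. Let $\mathcal A$ be the smallest rational affine subspace containing $p$. Every $p'\in\mathcal A$ close to $p$ defines a klt g-pair. Its canonical class $L(p')$ is an affine function of $p'$, and we put $L=L(p)$.

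Consider an effective divisor $D=L+\sum r_i\operatorname{div}(f_i)$. The pairs $(p',r')$ for which $L(p')+\sum r'_i\operatorname{div}(f_i)$ is supported in $\Supp D$ form a rational affine subspace. Its projection contains $p$, and hence $\mathcal A$. So for $p'\in\mathcal A$ close to $p$, the class $L(p')$ has an effective member with the same support as $D$. Finitely many such $D$ cut out $\sbs(L)$, so $\sbs(L(p'))\subseteq\sbs(L)$ for all $p'\in\mathcal A$ close to $p$.

Write $p$ as a convex combination of nearby rational points $p_j\in\mathcal A$. Then $\sbs(L)=\bigcup_j\sbs(L(p_j))$, so $V$ is a component of some $\sbs(L(p_j))$. The classes $2L-L(p_j)=L(2p-p_j)$ and $2L(p_j)-L=L(2p_j-p)$ are effective, so $\kappa_\sigma(L(p_j))=\kappa_\sigma(L)$. We may therefore assume that $(X,B+M)$ is a $\Q$-g-pair.

Run a terminating MMP as in Theorem \ref{thm:input}(i). At each step, the exceptional locus lies in the stable base locus and its components are uniruled \cite[Lemma 2.14]{TX23}. So it cannot contain a non-uniruled component of the stable base locus. The steps preserve $\kappa_\sigma$ and the sections of sufficiently divisible multiples of $L$. By induction, the MMP is an isomorphism at the generic point of $V$, and the transform of $V$ remains a component of the stable base locus.

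We may thus assume that $L$ is nef. Apply Theorem \ref{thm:B} to a linear system $|mL|$ with base locus $\sbs(L)$. Since $L$ is not semi-ample, $\tilde q(G)>0$. The normalized graph of the nef reduction gives the required fibration.
\end{proof}

The second construction in the next proof is a relative and equivariant version of Serre's ruled surface over an elliptic curve.

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $V$ be smooth and uniruled, and let $H$ be very ample on $V$. On $X=\PP(\OO_V\oplus\OO_V(H))$, the tautological divisor $\xi$ is nef and big. It is trivial on a section $V_0\simeq V$ with normal bundle $\OO_V(-H)$. Put $B=(1-\varepsilon)V_0$ and $M=k\xi$, where $0<\varepsilon\ll1$ and $k\gg0$. Then $K_X+B+M$ is big, while its restriction $K_V+\varepsilon H$ to $V_0$ is not pseudo-effective. So the divisor $V_0$ is a component of the stable base locus.

\medskip

Now let $V\to U$ be a fibration whose general fiber $G$ is a Calabi--Yau variety with $\tilde q(G)>0$. As a scheme, the geometric generic fiber is isomorphic to a very general fiber, so it has a quasi-\'etale cover with $h^1(\OO)>0$. This cover is defined over a finite extension of $\CC(U)$. Taking a Galois closure over $\CC(V)$, we obtain a Galois cover of $V$ which is unramified along horizontal divisors. Let $\Gamma$ be its group, of order $r$. Each component $G_1$ of its general fiber over $U$ is a Calabi--Yau variety with $h^1(\OO_{G_1})>0$. Let $\tilde V$ be a $\Gamma$-equivariant resolution of the cover, with induced morphism $f\colon\tilde V\to U$.

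Let $A$ be sufficiently ample on $U$. Then $K_{\tilde V}+f^*A$ is $\Q$-linearly equivalent to an effective divisor. By Serre vanishing and the Leray spectral sequence, there is also a class $e\in H^1(\tilde V,f^*A)$ which is non-zero on the general fiber of $f$. The fiber product over $\OO_{\tilde V}$ of the extensions given by $\gamma^*e$, for $\gamma\in\Gamma$, is a $\Gamma$-equivariant extension
\[ 0\to\OO_{\tilde V}(f^*A)^{\oplus r}\to\mathcal E\to\OO_{\tilde V}\to0. \]
The bundle $\mathcal E$ is nef. Since $\Gamma$ permutes the components of a general fiber transitively, the extension splits on none of them.

Let $\rho\colon\tilde X=\PP(\mathcal E)\to\tilde V$, let $\xi$ be the tautological divisor, and let $V_0\simeq\tilde V$ be the section given by $\mathcal E\to\OO_{\tilde V}$. Put $\tilde M=(r+2)\xi$ and
\[ \tilde L=K_{\tilde X}+\tilde M\sim(\xi-\rho^*f^*A)+\rho^*\big(K_{\tilde V}+(r+1)f^*A\big). \]
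The base locus of $|\xi-\rho^*f^*A|$ lies in $V_0$. Hence $\sbs(\tilde L)\subseteq V_0$ over a dense open subset of $\tilde V$.

We claim that $V_0\subseteq\sbs(\tilde L)$. Let $\tilde G$ be a component of a general fiber of $f$, so that $\tilde G\to G_1$ is a resolution. Since $G_1$ has rational singularities, $\mathcal E|_{\tilde G}$ is the pullback of a non-split extension $\mathcal E_1\to\OO_{G_1}$. For $k$ sufficiently divisible, $\omega_{\tilde G}^{\otimes k}$ pushes forward to $\OO_{G_1}$. So a section of $k\tilde L$ induces a section $s$ of $\Sym^k\mathcal E_1$. Let $\partial$ be the derivation of the symmetric algebra extending $\mathcal E_1\to\OO_{G_1}$. If $s$ had non-zero image in $\OO_{G_1}$, then a multiple of $\partial^{k-1}s$ would split the extension. Therefore every section of $k\tilde L$ vanishes on $V_0$. This proves the claim, and $V_0$ is a component of $\sbs(\tilde L)$.

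Finally, let $\sigma\colon\tilde X\to X=\tilde X/\Gamma$ be the quotient. We have $K_{\tilde X}=\sigma^*(K_X+B)$ for a klt pair $(X,B)$, and $\tilde M\sim_\Q\sigma^*M$ for a nef $\Q$-divisor $M$. Taking norms of sections shows that $\sbs(\tilde L)=\sigma^{-1}\sbs(K_X+B+M)$. Thus $K_X+B+M$ has an effective multiple, and $V_0/\Gamma$ is a component of its stable base locus. This component is birational to $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For (i), apply Theorem \ref{thm:A}(i) to the klt g-pair with boundary $B+\varepsilon D$ and nef part $-(K_X+B)$, where $0<\varepsilon\ll1$. For (ii), apply Theorem \ref{thm:B} with $M=D-(K_X+B)$ and $\fd=\{mD\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Part (i) follows from the easy addition formula, since $\kappa(G)=0$ and $\dim G\geq1$. Part (ii) follows from the classification of Calabi--Yau curves and surfaces.

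For (iii), suppose that $V$ is birational to such a manifold $V_0$. If $\dim G<\dim V$, resolve the induced map $V_0\dashrightarrow U$ by $\rho\colon V_1\to V_0$ and $f\colon V_1\to U$. For $A$ ample on $U$, we have $f^*A=\rho^*H-E$, with $H$ ample and $E$ exceptional. Every exceptional divisor has positive discrepancy, so $K_{V_1}+\varepsilon f^*A$ is big for small $\varepsilon>0$. Then the general fiber of $f$ is of general type, a contradiction.

If $\dim G=\dim V$, then a $\Q$-factorial terminalization of $G$ is isomorphic to $V_0$ in codimension one. As the Picard number is one, it is isomorphic to $V_0$, and so is $G$. This contradicts $\tilde q(G)>0$.
\end{proof}

\begin{rem}\label{rem:lc}
The formula for $\dim G$ needs the klt assumption. In Zariski's example, as presented in \cite[Section 3]{TX23}, an lc g-pair on a surface has nef and big canonical class, and its stable base locus is an elliptic curve. We do not know whether the components of the stable base locus of an lc g-pair are always uniruled or irregularly fibered.
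\end{rem}

\end{document}
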